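# Polyakov loop correlators beyond Nambu-Goto from open-closed duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nambu-Goto correlator of two Polyakov loops can be written as one integral over the modulus of a cylinder stretched between two D0-branes. We extend this representation to the corrections beyond Nambu-Goto. An explicit integral transform, whose action on every string level is computed exactly, gives the general power series solution of the Lüscher-Weisz duality constraint, to all orders in the inverse string tension. The data left free at each order are a modular form or a quasi-modular form of depth one. In three dimensions we determine the correlator up to the $1/R^9$ terms of the energies, and obtain a sum rule for the $1/R^9$ term of the static potential. We also show that Nambu-Goto is the only purely elastic open string spectrum compatible with the duality.

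## 1. Introduction

A long confining flux tube is described by an effective string, whose first quantum effect is the Lüscher term in the static potential $V(R)$ [1]. The correlator $Z(R,L)$ of two Polyakov loops of length $L$ at distance $R$ probes the whole spectrum of this string. For the Nambu-Goto (NG) spectrum [2] it is known exactly.

We set the string tension to one, drop the perimeter term, and write $c=d-2$, $h_n=n-c/24$, $q=e^{-2\pi t}$ and
$$\eta(it)^{-c}=\sum_n w_nq^{h_n},\qquad E_n=\sqrt{R^2+2\pi h_n},\qquad M_n=\sqrt{L^2+8\pi h_n}.$$
Billó and Caselle [3] derived the NG correlator from the singly wound open strings between two D0-branes:
$$Z_{\rm NG}=\frac{L}{\sqrt{4\pi}}\int_0^\infty\frac{dt}{t^{3/2}}\,\frac{e^{-R^2t-L^2/4t}}{\eta(it)^{c}}=\sum_n w_ne^{-LE_n}=2\pi^{c/2}L\sum_n w_n\,G(R;M_n).\tag{1.1}$$
Here $G=G_{d-1}$, and the scalar propagator in $\nu$ dimensions is
$$G_\nu(y;m)=\int_0^\infty dz\,(4\pi z)^{-\nu/2}e^{-y^2/4z-m^2z}.$$

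Real flux tubes deviate from (1.1). Lüscher and Weisz [4] showed that their correlator must still have two expansions,
$$Z=\sum_i e^{-L\hat E_i(R)}=2\pi^{c/2}L\sum_i v_i(L)\,G\big(R;\hat M_i(L)\big),\tag{1.2}$$
with open energies $\hat E_i$, closed masses $\hat M_i$ and couplings $v_i$. This constraint has been studied one order at a time, through $1/R^3$ in [4] and through $1/R^5$ in [5]. At these orders the corrections to NG are a boundary term with coefficient $b_2$ [6, 7, 8] and, for $d>3$, the Polchinski-Strominger term; see [9, 10] for reviews. The duality has also been applied at low orders to the baryon junction [11].

Higher orders have mostly been treated by the thermodynamic Bethe ansatz, which assumes elastic scattering, for closed [12, 13] and open strings [14, 15]. The first non-universal bulk coefficient $\gamma_3$ has been included at leading order on the torus [16]. The closest all-order result is Cardy's $T\bar T$ deformation of modular forms [17]. It relates two sums of exponentials, as is appropriate to $d=2$, whereas (1.2) involves Bessel functions. We know of no previous all-order solution of (1.2) beyond NG.

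In this paper we find the general solution. We insert in (1.1) a kernel for which the saddle point evaluation is exact in both channels. Every power series solution is then $Z_{\rm NG}$ plus a sum of such integrals, and the constraints at different orders decouple. The use of an integral transform in the modulus follows [17], but the kernel is different.

Sec. 2 contains the main computation: the two channels in subsecs. 2.1 and 2.2, the general solution in subsec. 2.3, and its free data in subsec. 2.4. Sec. 3 applies it to boundary terms, to the three-dimensional potential and to elastic strings. Sec. 4 gives our conclusions.

## 2. Deformed amplitudes between D0-branes

We expand at large $R$ and fixed $t_0=L/2R$,
$$Z=e^{-RL}\sum_{p\ge0}R^{-p}Z^{(p)}(t_0),$$
and call $p$ the *order*. An energy shift $R^{-p-1}$, a mass shift $L^{-p-1}$ and a correction $L^{-p}$ to a coupling all have order $p$. We assume that only integer powers occur.

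Expanding (1.2) around the NG levels gives
$$Z-Z_{\rm NG}=\sum_{p\ge1}\sum_{j\ge1}\sum_n\alpha_{pjn}\,R^{-p}(L/R)^j\,e^{-LE_n},\tag{2.1}$$
$$Z-Z_{\rm NG}=2\pi^{c/2}L\sum_{p\ge1}\sum_{j\ge0}\sum_n\tilde\alpha_{pjn}\,L^{-p-j}\,\partial_M^jG(R;M_n).\tag{2.2}$$
The terms with a given $j$ come from the $j$-th powers of the shifts, so finitely many $j$ occur at each order. We assume that $\sum_n\alpha_{pjn}q^n$ and $\sum_n\tilde\alpha_{pjn}q^n$ converge for $|q|<1$. By a *solution of the duality* we mean a formal series $Z$ that has both forms (2.1) and (2.2).

Let $s=1/t$ and $\tilde q=e^{-2\pi s}$. We call a function $g(t)$ a *seed of order $p$ and type $(r,\tilde r)$* if
$$g(t)=\sum_{j=0}^{r}t^jP_j(q),\qquad t^{p+1}g(t)=\sum_{j=0}^{\tilde r}s^j\tilde P_j(\tilde q),\tag{2.3}$$
where $P_j$ and $\tilde P_j$ are power series convergent in the unit disc, possibly zero. We shall associate a solution with each seed.

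### 2.1 Open string channel

Let $k_\nu(u)=u^{1-\nu/2}K_{\nu/2-1}(u)$, the decaying solution of $k''+(\nu-1)k'/u=k$. For $p>d-3$ define
$$\Phi_p(x,y)=N_p\int_0^\infty d\lambda\,\lambda^{p-1}k_{d-1}(\lambda x)\,k_1(\lambda y),$$
$$\chi_p(A,B)=N_p\int_0^\infty d\lambda\,\lambda^{p-1}e^{-\lambda^2/4}\,k_{d-1}(\lambda\sqrt A)\,k_1(\lambda\sqrt B),\tag{2.4}$$
with $N_p$ fixed by $\Phi_p(1,1)=1$. The function $\Phi_p$ is homogeneous of degree $-p$. By formula 6.576.4 of [18],
$$\begin{aligned}\Phi_p(R,E_n)&=R^{-p}\,{}_2F_1\Big(\tfrac p2,\tfrac{p+3-d}2;\,p+2-\tfrac d2;\,-\tfrac{2\pi h_n}{R^2}\Big),\\ \Phi_p(M_n,L)&=L^{-p}\,{}_2F_1\Big(\tfrac p2,\tfrac{p+1}2;\,p+2-\tfrac d2;\,-\tfrac{8\pi h_n}{L^2}\Big).\end{aligned}\tag{2.5}$$
Our generalization of (1.1) is
$$\mathcal I_p[g]=\frac{L}{\sqrt{4\pi}}\int_0^\infty dt\;t^{(p-1)/2}\,e^{-A-B}\,\chi_p(A,B)\,\frac{g(t)}{\eta(it)^c},\qquad A=R^2t,\quad B=\frac{L^2}{4t}.\tag{2.6}$$

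One identity evaluates this integral in both channels. Put
$$(z,y,\nu,x)=(t,L,1,R)\ \ \text{(open)},\qquad (z,y,\nu,x)=\big(\tfrac1{4t},R,d-1,L\big)\ \ \text{(closed)}.$$
In either case $\xi=y^2/4z$ and $\xi'=x^2z$ are $A$ and $B$ in some order, and $\xi$ appears in the factor $k_\nu$ of (2.4). We claim that, for $m>0$,
$$\int_0^\infty\frac{dz}{(4\pi z)^{\nu/2}}\,e^{-y^2/4z-m^2z}\,z^{p/2}\chi_p=G_\nu(y;m)\times\begin{cases}\Phi_p(R,m)&\text{(open)},\\ \Phi_p(m,L)&\text{(closed)}.\end{cases}\tag{2.7}$$

To prove it, note that $\xi\partial_\xi^2+\frac\nu2\partial_\xi$ multiplies the integrand of $\chi_p$ by $\lambda^2/4$. The operator $\xi\partial_\xi+\xi'\partial_{\xi'}$ acts on the two Bessel factors as $\frac12\lambda\partial_\lambda$. After an integration by parts it multiplies the integrand by $\lambda^2/4-p/2$, with no boundary term since $p>d-3$. Hence
$$\big(\xi\partial_\xi^2+\tfrac\nu2\partial_\xi\big)\chi_p=\big(\xi\partial_\xi+\xi'\partial_{\xi'}+\tfrac p2\big)\chi_p .$$
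The radial Laplacian is $\Delta_y=z^{-1}(\xi\partial_\xi^2+\frac\nu2\partial_\xi)$, and $z\partial_z=\xi'\partial_{\xi'}-\xi\partial_\xi$ on functions of $\xi,\xi'$. The last equation therefore says that
$$(\Delta_y-x^2-\partial_z)W=0,\qquad W=z^{(p-\nu)/2}e^{-\xi-\xi'}\chi_p .$$

The integrand of (2.7) is proportional to $e^{-(m^2-x^2)z}W$, and it vanishes exponentially at both ends. Integrating by parts in $z$, we see that $\Delta_y-m^2$ annihilates the left-hand side of (2.7). This side decays at large $y$, so it equals $G_\nu(y;m)$ times a factor independent of $y$.

We find the factor by taking $y\to\infty$. Rescaling $\lambda$ gives
$$z^{p/2}\chi_p=N_p\int_0^\infty d\lambda\,\lambda^{p-1}e^{-\lambda^2/4z}\,k_{d-1}\big(\lambda\sqrt{A/z}\big)\,k_1\big(\lambda\sqrt{B/z}\big).$$
The remaining weight in (2.7) concentrates at $z_*=y/2m\to\infty$, where $\sqrt{\xi/z}=m$ and $\sqrt{\xi'/z}=x$. The Gaussian in $\lambda$ tends to one. Dropping it gives an upper bound that grows at most as a power of $z/z_*+z_*/z$, so the limit may be taken under the integral. This proves (2.7).

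Now write $P_j\,\eta^{-c}=\sum_na_{nj}q^{h_n}$. Each power of $t$ acts on $q^h$ as $-\partial_h/2\pi$, and $G_1(L;E)=e^{-LE}/2E$. Thus
$$\mathcal I_p[g]=\sum_{n,j}a_{nj}\Big(-\frac1{2E}\partial_E\Big)^j\Big[\frac{L}{2E}\,\Phi_p(R,E)\,e^{-LE}\Big]_{E=E_n}.\tag{2.8}$$
By (2.5), this has the form (2.1), with at most $r+1$ powers of $L$.

### 2.2 Modular transformation to the closed channel

We next use the second expansion in (2.3) and $\eta(it)^{-c}=s^{-c/2}\eta(is)^{-c}$. The integral becomes
$$\mathcal I_p[g]=\frac L{\sqrt{4\pi}}\int_0^\infty ds\;s^{(p-d+1)/2}\,e^{-R^2/s-L^2s/4}\,\chi_p\sum_{n,j}\tilde a_{nj}\,s^j\tilde q^{\,h_n},$$
where $\tilde P_j\,\eta(is)^{-c}=\sum_n\tilde a_{nj}\tilde q^{\,h_n}$. Setting $s=4z$ and applying the closed case of (2.7), we get
$$\mathcal I_p[g]=2\pi^{c/2}L\sum_{n,j}\tilde a_{nj}\Big(-\frac2M\partial_M\Big)^j\Big[2^p\,\Phi_p(M,L)\,G(R;M)\Big]_{M=M_n}.\tag{2.9}$$
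This has the form (2.2), with at most $\tilde r$ derivatives of $G$.

Suppose that the coefficients of $P_j$ and $\tilde P_j$ grow polynomially, as they do for quasi-modular forms. Then termwise integration is allowed by absolute convergence when
$$R^2>\pi c/12,\qquad L^2>\pi c/3 .$$
In this region, which is also that of (1.1), the expressions (2.6), (2.8) and (2.9) are equal as functions.

For a general seed we understand (2.6) as its Laplace expansion about $t=t_0$:
$$\mathcal I_p[g]=e^{-RL}R^{-p}\big[t_0\,g(t_0)\,\eta(it_0)^{-c}+O(R^{-2})\big].\tag{2.10}$$
Only the orders $p,p+2,\dots$ occur. Each coefficient is a linear differential operator applied to $g\eta^{-c}$ at $t_0$, so it can be evaluated termwise on either series in (2.3). Hence (2.8) and (2.9) still hold as formal series.

### 2.3 The general solution

Let $Z$ be a solution that agrees with $Z_{\rm NG}$ at orders $p\le d-3$. This is no restriction for $d=3$. For $d=4$ it is the known absence of $1/R^2$ energy shifts [4].

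Suppose we have found seeds $g_{p'}$, $p'<p$, such that
$$Z'=Z-Z_{\rm NG}-\sum_{p'<p}\mathcal I_{p'}[g_{p'}]$$
starts at order $p$. By (2.8) and (2.9), $Z'$ has expansions of both forms (2.1) and (2.2). An expansion in the functions $t^jq^{h_n}$ with bounded $j$ is unique, so the coefficients $\alpha,\tilde\alpha$ of $Z'$ vanish below order $p$.

At leading order, with $s_0=1/t_0$,
$$e^{-LE_n}\simeq e^{-RL}e^{-2\pi t_0h_n},\qquad 2\pi^{c/2}L\,\partial_M^jG(R;M_n)\simeq(-R)^js_0^{-c/2}e^{-RL}e^{-2\pi s_0h_n}.$$
The leading coefficient of $Z'$ therefore has the two expressions
$$Z'^{(p)}(t)=\sum_{j\ge1,\,n}\alpha_{pjn}(2t)^jq^{h_n}=(s/2)^p\,s^{-c/2}\sum_{j\ge0,\,n}\tilde\alpha_{pjn}(-s/2)^j\tilde q^{\,h_n}.$$
These are exactly the conditions (2.3) for $g_p=\eta(it)^cZ'^{(p)}/t$. By (2.10), subtracting $\mathcal I_p[g_p]$ removes the order $p$, and the induction continues. The converse was shown in the previous two subsections. We have obtained our main result.

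*The solutions of the duality that agree with NG at orders $p\le d-3$ are precisely the series*
$$\boxed{\,Z=Z_{\rm NG}+\sum_{p>d-3}\mathcal I_p[g_p]\,}\tag{2.11}$$
*where $g_p$ is an arbitrary seed of order $p$. The seeds are uniquely determined by $Z$, and the two channels are given by (2.8) and (2.9).*

### 2.4 Seeds and modular forms

Consider two strings whose energies, masses and couplings agree state by state below order $p$. The terms with $j\ge2$ in (2.1) and (2.2) then agree at order $p$ too. The difference of their seeds $g_p$ is thus of type $(0,1)$. We now classify such seeds.

Continue $g$ to the upper half plane of $\tau=it$. Let $|$ denote the usual action of $SL(2,\mathbb Z)$ in weight $p+1$, and set $\hat g=g|S$ and $\epsilon=(-1)^{p+1}$. The conditions (2.3) say that $g|T=g$ and $\hat g=\tau u+u'$, with $u,u'$ power series in $e^{2\pi i\tau}$. In particular $\hat g|T^{\pm1}=\hat g\pm u$ and $\hat g|S=\epsilon g$.

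Applying the relation $STS=T^{-1}ST^{-1}$ to $g$ gives $u|S=\hat g-u-\epsilon g$. Applying $S$ once more gives
$$(\epsilon-1)\,u=2\epsilon g-(1+\epsilon)\,\hat g .\tag{2.12}$$

For odd $p$ this reads $\hat g=g$, so $g$ is a modular form of weight $p+1$.

For even $p$ it reads $u=g$, that is $g|S=\tau g+u'$. Acting with $S$ on this equation shows that $u'$ is modular of weight $p$. Moreover
$$\tau^{-p-2}g(-1/\tau)=g+u'/\tau .$$
Let $D=q\,\partial_q$. For $\psi$ modular of weight $p$ one has $\tau^{-p-2}(D\psi)(-1/\tau)=D\psi+p\psi/(2\pi i\tau)$. Choosing $\psi=2\pi iu'/p$, we see that $g-D\psi$ is modular of weight $p+2$.

Denote by $\mathfrak M_k$ the modular forms of weight $k$. The exchange $t\leftrightarrow s$ swaps the types $(0,1)$ and $(1,0)$, so we have classified both.

- *For odd $p$, the seeds of either type are the elements of $\mathfrak M_{p+1}$. They have type $(0,0)$.*
- *For even $p$, the seeds of type $(0,1)$ are $X=\phi+D\psi$, with $\phi\in\mathfrak M_{p+2}$ and $\psi\in\mathfrak M_p$. They obey*
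$$t^{p+1}X(it)=(-1)^{p/2+1}\Big[sX(is)-\frac p{2\pi}\psi(is)\Big].\tag{2.13}$$
- *For even $p$, the seeds of type $(1,0)$ are $tX(it)-\frac p{2\pi}\psi(it)$.*

Consider a seed of type $(0,1)$, and let $a_n$ be the coefficients of $g\eta^{-c}$. Eqs. (2.8), (2.9) and (2.13) give its contributions to the shifts, summed over level $n$:
$$\sum\delta E=-\frac{a_n\Phi_p(R,E_n)}{2E_n},\qquad \sum v\,\delta M=(-1)^{p/2}\,2^{p+1}\,\frac{a_n\Phi_p(M_n,L)}{M_n}.\tag{2.14}$$
The second formula is for even $p$. For odd $p$ the masses do not move. The free data at even orders are therefore fixed by finitely many closed string masses, while those at odd orders are boundary data.

As a check, take $p=4$ and let $\mathcal E_k=1+O(q)$ be the Eisenstein series. The Polchinski-Strominger shifts are $\delta E_0=0$ and $\delta E_1=-\pi^3(d-26)(d-3)/(48R^5)$ [10]. They fix
$$g_4=\frac{\pi^3c\,(d-3)(d-26)}{5760}\,D\mathcal E_4 .$$
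Eq. (2.14) then gives $\delta M_1=4\pi^3(d-26)(d-3)/(3L^5)$ for the closed singlet, which is the value in [10].

## 3. Applications to the effective string

### 3.1 Boundary terms to all orders

Let $f\in\mathfrak M_k$ with $k>d-2$, and $f\eta^{-c}=\sum_na_nq^{h_n}$. The equality of (2.8) and (2.9) is the exact identity
$$\sum_na_n\,\Phi_{k-1}(R,E_n)\,\frac{e^{-LE_n}}{2E_n}=(-1)^{k/2}\,2^k\pi^{c/2}\sum_na_n\,\Phi_{k-1}(M_n,L)\,G(R;M_n).\tag{3.1}$$
When the closed masses are those of NG, the part of $Z$ linear in the boundary couplings has seeds of type $(0,0)$. To all orders, it is then a sum of the expressions (3.1) multiplied by $L$.

The leading one is the $b_2$ term, whose known first contribution [6, 8] fixes
$$g_3=\lambda_3\,\mathcal E_4,\qquad \lambda_3=\pi^3c\,b_2/30 .$$
In $d=3$ its two channels are related by
$$\sum_na_n\,{}_2F_1\Big(\tfrac32,\tfrac32;\tfrac72;-\tfrac{2\pi h_n}{R^2}\Big)\frac{e^{-LE_n}}{R^3E_n}=\frac{16}{\sqrt\pi\,L^3}\sum_na_n\,{}_2F_1\Big(\tfrac32,2;\tfrac72;-\tfrac{8\pi h_n}{L^2}\Big)K_0(M_nR).$$

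In $d=4$ one has $\Phi_p(x,y)=x^{-1}\big(\frac{x+y}2\big)^{1-p}$ and $G=e^{-MR}/4\pi R$. Eq. (3.1) then reduces to Cardy's Theorem 1 [17] for the form $f\eta^{-2}$ of weight $k-1$, which checks (2.7) independently.

### 3.2 The static potential in three dimensions

We use three standard facts about the effective string in $d=3$ [5, 7, 9]:

1. The closed masses equal those of NG below order six.
2. Through order four, the open levels differ from NG only by the $b_2$ term.
3. The coefficient $b_2$ can be varied without changing the closed masses.

Squares of open shifts then first appear at orders six and eight. Cubes, and products of a mass shift with a correction to a coupling, start at order nine. By subsec. 2.4,
$$g_1=g_2=g_4=0,\qquad g_3=\lambda_3\mathcal E_4,\qquad g_5=\lambda_5\mathcal E_6,\qquad g_7=\lambda_7\mathcal E_8 .$$
At $b_2=0$ the seeds of orders $p=6,8$ have type $(0,1)$, and we call them $U_p$. Switching on $b_2$ adds a seed of type $(1,0)$, so that
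$$g_p=U_p+tX_p-\frac p{2\pi}\psi_p,\qquad X_p=\phi_p+D\psi_p .$$
Both $U_p$ and $X_p$ lie in the two-dimensional space spanned by $\mathcal E_{p+2}$ and $D\mathcal E_p$. Each is determined by its first two Fourier coefficients. For $U_p$ these follow from the two lowest closed masses, by (2.14).

To find $X_p$, write $g_p\eta^{-1}=\sum_n(a_{p,n}+t\,a'_{p,n})q^{h_n}$. Comparing the terms in $L$ and $L^2$ of (2.8) with (1.2) gives, through order eight and at $E=E_n$,
$$\sum\delta E=\sum_p\Big[-\frac{a_{p,n}\Phi_p}{2E}+\frac{a'_{p,n}}{4E}\,\partial_E\frac{\Phi_p}{E}\Big],\qquad \sum(\delta E)^2=\sum_p\frac{a'_{p,n}\Phi_p}{2E^2}.\tag{3.2}$$
From (2.5), in any dimension,
$$\Phi_p(R,E_n)=R^{-p}\Big(1-\kappa_p\frac{2\pi h_n}{R^2}+\dots\Big),\qquad\kappa_p=\frac{p\,(p+3-d)}{4p+8-2d}.\tag{3.3}$$
For $d=3$ we have $\kappa_3=9/14$ and $\kappa_6=18/13$.

The levels $n=0,1$ are non-degenerate, so for them the second expression in (3.2) is the square of the first. This gives
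$$a'_{6,n}=\tfrac12a_{3,n}^2,\qquad a'_{8,n}=a_{3,n}a_{5,n}+\tfrac{9\pi}{91}\,h_n\,a_{3,n}^2\qquad(n=0,1).$$
For $n=0,1$ the inputs are $a_{3,n}=\lambda_3,\ 241\lambda_3$ and $a_{5,n}=\lambda_5,\ -503\lambda_5$. Using $\mathcal E_6=1-504q+\dots$, $\mathcal E_8=1+480q+\dots$ and $\mathcal E_{10}=1-264q+\dots$, we find
$$\begin{aligned}X_6&=\tfrac12\lambda_3^2\,\mathcal E_8-\tfrac{400}7\lambda_3^2\,D\mathcal E_6,\\ X_8&=\big(\lambda_3\lambda_5-\tfrac{3\pi}{728}\lambda_3^2\big)\mathcal E_{10}+\big(\tfrac{2385\pi}{208}\lambda_3^2-252\lambda_3\lambda_5\big)D\mathcal E_8 .\end{aligned}\tag{3.4}$$
The whole correlator through order eight is now fixed, in both channels, by $\lambda_3,\lambda_5,\lambda_7$ and the two lowest closed masses.

For the ground states write
$$V(R)=E_0+\sum_{k\ge4}\frac{V_k}{R^k},\qquad \hat M_0=M_0+\frac{m_7}{L^7}+\frac{m_9}{L^9}+\dots,$$
and let $u_p$ be the constant term of $U_p$. By (3.4),
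$$a_{6,0}=u_6+\tfrac{1200}{7\pi}\lambda_3^2,\qquad a_{8,0}=u_8+\tfrac{1008}\pi\lambda_3\lambda_5-\tfrac{2385}{52}\lambda_3^2 .$$
Eq. (3.2) gives $V_5=0$ and
$$V_4=-\frac{\lambda_3}2,\quad V_6=-\frac{\lambda_5}2-\frac{\pi\lambda_3}{21},\quad V_7=-\frac{a_{6,0}}2,\quad V_9=-\frac{a_{8,0}}2-\frac{49\pi}{624}a_{6,0}-\frac{49}{104}\lambda_3^2 .$$
The coefficient $V_8$ contains the free parameter $\lambda_7$. Eqs. (2.14) and (2.5) give
$$m_7=-128u_6,\qquad m_9=\tfrac{55\pi}{78}m_7+512u_8 .$$
Eliminating the seeds, we obtain the sum rules
$$\boxed{\begin{aligned}V_7&=\frac{m_7}{256}-\frac{2400}{7\pi}V_4^2,\\ V_9&=\frac1{1024}\Big(\frac{4\pi}3m_7-m_9\Big)+228\,V_4^2-\frac{2016}\pi V_4V_6 .\end{aligned}}\tag{3.5}$$
They tie the potential at zero temperature to the lowest closed mass, which controls the correlator at finite temperature. No integrability has been assumed.

Similarly, (2.9) gives the amplitude of the leading Bessel function:
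$$v_0=1-\frac{16V_4}{L^3}+\frac{64V_6-\frac{32\pi}3V_4}{L^5}+O(L^{-6}).\tag{3.6}$$

If we insert the published values $m_7=-32\pi^6\gamma_3/225$ and $m_9=-64\pi^7\gamma_3/675$ [13, 19], together with $V_4=-\pi^3b_2/60$, the sum rules become
$$V_7=-\frac{\pi^6\gamma_3}{1800}-\frac{2\pi^5b_2^2}{21},\qquad V_9=-\frac{\pi^7\gamma_3}{10800}+\frac{19\pi^6b_2^2}{300}+\frac{168\pi^2}5\,b_2V_6 .$$

Two coefficients in (3.5) can be checked in a free theory. Quantize the phonons by $R\omega+\rho_3\omega^3+\rho_5\omega^5=\pi n$. The $\zeta$-regularized zero-point energy contains
$$-\frac{\pi^3\rho_3}{240R^4}+\frac{\pi^5\rho_5}{504R^6}-\frac{\pi^5\rho_3^2}{168R^7}+\frac{\pi^7\rho_3\rho_5}{60R^9}.$$
This reproduces both $-2400/7\pi$ and $-2016/\pi$. The term $228\,V_4^2$ is an effect of the phonon interactions.

### 3.3 Purely elastic strings

Suppose that the phonons scatter elastically and diagonally, with phases independent of their direction. In the $1/R$ expansion, the boundary Bethe ansatz of [14] with arbitrary CDD factors takes the form
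$$R\omega_n+\sum_{m\ \rm odd}(\rho_m+\sigma_mQ_m)\,\omega_n^m=\pi n,\qquad Q_m=\sum_{n,i}\big(N_{ni}+\tfrac12\big)\omega_n^m,\qquad\hat E=R+Q_1 .\tag{3.7}$$
Here $N_{ni}$ are occupation numbers, and the zero-point sums are $\zeta$-regularized. The $\rho_m$ describe reflection at the ends and the $\sigma_m$ scattering in the bulk. NG corresponds to $\sigma_1=\frac12$ with all other coefficients zero. We keep $\sigma_1=\frac12$, take $d=3$ or $4$, and ask when (3.7) solves the duality.

Linearizing (3.7) around a NG level $E$ gives
$$\delta E=-\frac1E\Big[\sum_m\rho_m\frac{\pi^mI_m}{\hat R^m}+\sum_{m\ge3}\sigma_m\frac{\pi^{2m}I_m^2}{\hat R^{2m}}\Big],\qquad \hat R=\frac{R+E}2,\tag{3.8}$$
where $I_m=\sum n^mN_{ni}+\frac c2\zeta(-m)$. Thus $\rho_m$ enters at order $m$ and $\sigma_m$ at order $2m$. The required traces are
$$\eta^c\,{\rm Tr}\,I_mq^{I_1}=\tfrac c2\zeta(-m)\,\mathcal E_{m+1},\qquad \eta^c\,{\rm Tr}\,I_m^2q^{I_1}=\tfrac{c^2}4\zeta(-m)^2\,\mathcal E_{m+1}^2+\tfrac c2\zeta(1-2m)\,D\mathcal E_{2m}.$$
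Since $\mathcal E_2$ is not a seed of order one, $\rho_1=0$, as found in [4].

Assume that some other coefficient is non-zero, and let $p\ge3$ be the lowest order at which one enters. Its linear contribution to $Z$ is
$$\sum_na_n\frac L{2E_n}\,\hat R^{-p}\,e^{-LE_n},$$
where $F=\sum_na_nq^{h_n}$ is proportional to one of the two traces. By subsec. 2.4, $g_p=\eta^cF$ is a seed with $\tilde P_0\neq0$.

This contribution differs from $\mathcal I_p[g_p]$ in having $\hat R^{-p}$ in place of $\Phi_p$. By (3.3), with $w=p+1-c/2>0$,
$$\hat R^{-p}-\Phi_p(R,E_n)=\Big(\kappa_p-\frac p4\Big)\frac{2\pi h_n}{R^{p+2}}+\dots=-\frac{\pi pc}{4w}\,\frac{h_n}{R^{p+2}}+\dots$$
Quadratic terms start at order $2p>p+2$. A coefficient entering at order $p+1$ does not affect order $p+2$, and $\rho_{p+2}$ adds only a valid seed. By (2.11), $\eta^cDF$ must therefore be a seed of order $p+2$.

However, $F=s^w\eta(is)^{-c}(\tilde P_0+s\tilde P_1)$ and $D=\frac{s^2}{2\pi}\partial_s$. Hence $DF$ contains the non-zero term
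$$\frac w{2\pi}\,s^{w+1}\,\eta(is)^{-c}\,\tilde P_0 ,$$
whereas a seed of order $p+2$ allows only $s^{w+2}$ and higher powers. This is a contradiction.

*Among the spectra (3.7), only Nambu-Goto satisfies open-closed duality.*

For the bulk S-matrix, the corresponding uniqueness was proved from soft theorems in [20]. The extension to all reflection factors appears to be new. In particular, when $b_2\ne0$ the elastic description already fails at $1/R^6$, and no choice of $\rho_5$ repairs it.

## 4. Conclusions

Eq. (2.11) extends the D0-brane formula of [3] from one model to every power series solution of the Lüscher-Weisz constraint. It keeps the main advantage of that formula, since both channels are read off from the same integral. The corrections to NG enter through seeds that can be studied one order at a time.

The result concerns the duality alone, and we do not claim that every sequence of seeds comes from a local string theory. A real spectrum imposes further relations among the moments of its shifts, such as those used in subsec. 3.2. The correlator also determines only sums over each NG level. Logarithms, which may appear at high orders for $d>3$, and exponentially small effects of massive modes lie outside our expansion.

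The relations (3.5) and (3.6) contain no free parameter once $V_4$, $V_6$ and the closed ground state are known. They can therefore be used to constrain joint fits of low and high temperature lattice data. It would be interesting to look for a similar kernel for the baryon junction [11].
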